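# The exact critical behaviour of the α = 0 copolymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Giacomin and Lacoin proved that the α = 0 copolymer has a transition of infinite order. For three classes of excursion laws they estimated the logarithm of the free energy, in two of them only up to a multiplicative constant. For all three classes we determine this logarithm up to an additive error $o(1/h)$. The last term of the expansion is the explosion threshold of an exactly solvable Derrida–Retaux recursion. We also prove two-sided bounds for every slowly varying function.

## 1. Introduction

### The model

Let $(\omega_n)$ be i.i.d. with mean 0 and variance 1, and let $\lambda(\beta)=\log\mathbb E e^{\beta\omega_1}$. Fix $0<\beta<\bar\beta:=\sup\{b:\lambda(b)<\infty\}$. Let $\tau$ be a renewal process with inter-arrival law $K(n)=L(n)/n$, where $L>0$ is slowly varying and $\sum_nK(n)=1$. Each excursion of $\tau$ is independently *upper* or *lower* with probability $1/2$. Let $\Delta_n$ be the indicator that $n$ lies in a lower excursion. Set
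$$X_n=\beta\omega_n-\lambda(\beta)+h,\qquad Z_N=\mathbf E\big[e^{\sum_{n\le N}X_n\Delta_n};\,N\in\tau\big],\qquad F=\lim_{N\to\infty} \tfrac1N\mathbb E\log Z_N .$$
The critical point is $h=0$. All asymptotics are as $h\downarrow0$ unless stated otherwise. Write
$$q=\beta\lambda'(\beta)-\lambda(\beta),\qquad \tilde L(x)=\int_x^\infty \frac{L(y)}y\,dy,\qquad u(x)=\frac{L(x)}{x\tilde L(x)^2}.$$
The three classes of [1], with $\upsilon>1$ and $c_L>0$, are:

- **(A)** $L(x)\sim c_L(\log x)^{-1}(\log\log x)^{-\upsilon}$;
- **(B)** $L(x)\sim c_L(\log x)^{-\upsilon}$;
- **(C)** $L(x)\sim c_L\exp(-(\log x)^{1/\upsilon})$.

### Previous results

To my knowledge, the best known bounds are those of Berger, Giacomin and Lacoin [1, Theorems 1.2 and 1.4]. With $q_2=\lambda(2\beta)-2\lambda(\beta)$, which may be infinite, they read
$$\begin{aligned}
\text{(A)}\quad&(\upsilon-o(1))\tfrac qh\log\log\tfrac1h\le\log\tfrac1F\le(\upsilon+1+o(1))\tfrac{q_2}h\log\log\tfrac1h,\\
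\text{(B)}\quad&(\upsilon-1-o(1))\tfrac qh\log\tfrac1h\le\log\tfrac1F\le(\upsilon+\tfrac52+o(1))\tfrac qh\log\tfrac1h,\\
\text{(C)}\quad&\log\tfrac1F\sim(q/h)^{\upsilon/(\upsilon-1)}.
\end{aligned}$$
For general $L$ they prove the one-sided bound
$$\log\frac1F\ge(1-o(1))\frac qh\log\frac{\tilde L(1/h)}{L(1/h)}.\tag{1}$$

### New results

For small $h>0$, let $\varepsilon>0$ solve $\mathbb Ee^{X_1/(1+\varepsilon)}=1$, that is,
$$h=\lambda(\beta)-(1+\varepsilon)\lambda\big(\beta/(1+\varepsilon)\big).$$
Then $\varepsilon=h/q+O(h^2)$. Put $\gamma=0$ in cases (A) and (B), and $\gamma=1/\upsilon$ in case (C). Define
$$\Phi_h(s)=\frac{e^{\varepsilon s}u(s)L(e^s)}{\varepsilon^2},\qquad z_\gamma=(1-\gamma)\exp\int_0^1\Big(\frac{1-\gamma}{-\log w-\gamma(1-w)}-\frac1{1-w}\Big)dw .$$
A classical integral gives $z_0=e^{-\gamma_E}$, where $\gamma_E$ is Euler's constant.

**Theorem 1.** *In cases (A), (B) and (C), for every $\beta\in(0,\bar\beta)$,*
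$$\Phi_h\big(\log(1/F)\big)\longrightarrow z_\gamma .$$
*Explicitly, in case (A),*
$$\log\frac1F=\frac qh\Big[(\upsilon+1)\log\log\frac1h+(4-\upsilon)\log\log\log\frac1h+2\log\frac{\upsilon+1}{\upsilon-1}-\gamma_E+o(1)\Big].$$
*In case (B),*
$$\log\frac1F=\frac qh\Big[(\upsilon-1)\log\frac{(\upsilon-1)q}{h}+3\log\log\frac1h-\gamma_E+o(1)\Big].$$
*In case (C), with $s_0=\varepsilon^{-1/(1-\gamma)}$,*
$$\log\frac1F=s_0+\frac{(2\gamma-1)\log s_0-(\log s_0)^\gamma+2(1-\gamma)\log\log s_0+\log(z_\gamma/\gamma^2)+o(1)}{(1-\gamma)\varepsilon}.$$

In cases (A) and (B), even the leading-order equivalent is new. For general $L$, define
$$\mathcal N(a)=\min\Big\{N:\ \sum_{e^{1/a}<n\le N}n^aK(n)\ge\frac{\tilde L(1/a)^2}{L(1/a)}\Big\}.$$

**Theorem 2.** *For every slowly varying $L$, every $\beta\in(0,\bar\beta)$, every $\delta\in(0,1)$ and all small $h>0$,*
$$\mathcal N\big((1-\delta)h/q\big)^{-1-\delta}\le F\le\mathcal N\big((1+\delta)h/q\big)^{-1+\delta}.$$

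Bounding $n^a$ by $N^a$ in the definition of $\mathcal N$ recovers (1), with the extra factor $\tilde L(1/h)/\tilde L(e^{q/(2h)})$ inside the logarithm. As a new example, if $L(x)\sim c\exp(-\log x/\log\log x)$, then $\log\log\mathcal N(a)\sim1/a$, so $\log\log(1/F)\sim q/h$.

### Method and credits

In a system of size $e^s$, the polymer can use only those configurations of favourable stretches for which every sub-configuration is likely to occur. We compute the annealed weight under these constraints. A first moment argument turns it into an upper bound on $F$, and a second moment argument into a lower bound.

The constraints obey the recursion of Derrida and Retaux [3]. We solve it using the invariance of "atom plus exponential" laws, known for such recursions from [4, 5]. The tilt by $1/(1+\varepsilon)$ comes from the rare-stretch strategy [2]. The use of trimmed second moments and of approximate subadditivity follows [1].

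We use Kingman's theorem and standard facts on regular variation [6]: Potter's bounds, Karamata's theorem, and $L=o(\tilde L)$. We also use two quoted results.

- **Nagaev [7]** (see also [8]): $u_n:=\mathbf P(n\in\tau)\sim u(n)$ as $n\to\infty$.
- **Lorden [9]:** for a random walk with steps $Y$ of positive mean, the mean overshoot of any level $y\ge0$ is at most $E[Y_+^2]/E[Y]$.

Constants $c,C$ may depend on the model and on fixed parameters, but never on $h$.

## 2. Preliminaries

Set $Y_n=X_n/(1+\varepsilon)$, $S(I)=\sum_{n\in I}Y_n$ and $S_n=S([1,n])$. Since $\mathbb Ee^{Y_n}=1$, tilting each $\omega_n$ by $e^{Y_n}$ defines a product law $Q$. Under $Q$, the $Y_n$ have mean $\mu\to q$, and their exponential moments near the origin are bounded uniformly in small $h$. In particular,
$$E_Qe^{-tY_1}\le e^{-qt/2}\quad\text{for small }t\ge0.\tag{2}$$

A *path* $\pi$ is a starting point together with a finite, possibly empty, sequence of consecutive upper or lower excursions. Write $|\pi|$ for its length, $m(\pi)$ for its number of excursions, and $D(\pi)$ for the set of sites in its lower excursions. Put $S(\pi)=S(D(\pi))$. Let $p(\pi)$ be the product of $K(n)/2$ over its excursion lengths $n$. Define
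$$Z_{a,b}=\sum_{\pi:a\to b}p(\pi)e^{(1+\varepsilon)S(\pi)},$$
so that $Z_{0,N}=Z_N$. By superadditivity, $F=\sup_N N^{-1}\mathbb E\log Z_N$, and $N^{-1}\log Z_N\to F$ almost surely.

**Lemma 3 (upper criterion).** *If $N\ge2$, $h\le1$ and $\mathbb P(\max_{n\le N}Z_n\le N^3)\ge1/2$, then $F\le C(\log N)/N$.*

*Proof.* Regular variation gives $K(i+j)\le C\min(i,j)^2K(i)K(j)$. Cutting the excursion that straddles $b$ into two of the same sign, we get
$$Z_{a,d}\le C\min(b-a,d-b)^2Z_{a,b}Z_{b,d}\qquad(a<b<d).\tag{3}$$
Let $T=N\wedge\min\{n:Z_n>N^3\}$, so that $\mathbb ET\ge N/2$. By (3), $Z_T\le CN^3\sum_{n\le N}(1+e^{X_n})$. Hence $\mathbb E\log Z_T\le C\log N$.

Iterate this stopping time to obtain i.i.d. blocks $(T_{i-1},T_i]$. By (3), $\log Z_{T_j}\le\sum_{i\le j}\log(CN^2Z_{T_{i-1},T_i})$. Divide by $T_j$ and apply the law of large numbers. ∎

Let $V_N=\sum_{0\le a<N}\sum_{0\le n<N}Z_{a,a+n}$.

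**Lemma 4 (lower criterion).** *There are $A_0,N_0$, depending only on $K$, with the following property. Let $N\ge N_0$, $2\le J\le N$, $R=\lceil\log^2N\rceil$ and $g>0$. If*
$$g\sum_{N<n\le JN}K(n)\ge A_0\quad\text{and}\quad\mathbb P(V_N<gN)\le\frac1{2JR},$$
*then $F\ge1/(6NJR)$.*

*Proof.* Let $V^{(i)}$ be $V_N$ translated by $3iN$, and let $N_1=3N(JR+1)\le N^3$. With probability at least $1/2$, we have $V^{(i)}\ge gN$ for all $1\le i\le JR$.

Choose $d_1,\dots,d_R\in\{1,\dots,J\}$ and start at 0. At step $j$, make one upper excursion to the start of a path counted in $V^{(d_1+\dots+d_j)}$, then follow that path. Finish with one upper excursion to $N_1$.

The $j$-th connecting excursion has length in $[d_jN,4d_jN]$. The connecting and final excursions are the only ones of length at least $N$, so different choices give different paths. On the above event, if $A_0$ is large,
$$Z_{N_1}\ge N_1^{-2}\Big(\frac{gN}2\sum_{d\le J}\min_{dN\le n\le4dN}K(n)\Big)^R\ge N_1^{-2}(cA_0)^R\ge N_1^{-2}e^R .$$
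In every environment, $Z_{N_1}\ge K(N_1)/2\ge N_1^{-2}$. Thus $\mathbb E\log Z_{N_1}\ge R/2-6\log N\ge1$, and $F\ge1/N_1$. ∎

**Lemma 5.** *The paths from 0 with $|D(\pi)|=n$ have total $p$-weight $2u_n$. Let $P_n$ be the normalized measure on them. For large $n$ and $R$,*
$$E_n[m(\pi)]\le \frac C{\tilde L(n)},\qquad P_n(\text{all upper excursions have length}\le R)\ge e^{-C\tilde L(R)/\tilde L(n)}.$$

*Proof.* A path with $j$ lower excursions has $j+1$ possibly empty runs of upper excursions, and each run has total weight 2. These paths therefore have weight $2\mathbf P(\tau_j=n)$, which sums over $j$ to $2u_n$.

Since $\sum_{i\le n}u_i\le1/\mathbf P(\tau_1>n)$, Nagaev's theorem gives
$$E_n[j+1]=\frac1{u_n}\sum_{i=0}^nu_iu_{n-i}\le \frac C{\tilde L(n)}.$$
Given $j$, the runs are independent, and each contains one excursion on average. A run has no excursion longer than $R$ with probability $(1+\mathbf P(\tau_1>R))^{-1}$. Jensen's inequality completes the proof. ∎

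## 3. Proof of Theorem 2

Let $\Lambda=L(1/\varepsilon)/\tilde L(1/\varepsilon)^2$ and $a=(1\pm\delta)h/q$. For every fixed $A$,
$$\Lambda\sum_{e^{1/a}<n\le e^{A/\varepsilon}}n^aK(n)\le C_A\Lambda\tilde L(1/\varepsilon)\to0.\tag{4}$$

### Upper bound

Take $a=(1+\delta)h/q$, $N=\mathcal N(a)-1$, $\eta=\delta/4$ and $b=(1+\eta)^2\varepsilon$. For small $h$ we have $a-b\ge\eta\varepsilon$ and $\Lambda\sum_{e^{1/a}<n\le N}n^aK(n)\le2$. Split the following sum at $e^{A/\varepsilon}$, use (4), and let $A\to\infty$:
$$\Sigma:=\sum_{e^{1/a}<n\le N}n^bK(n)=o(1/\Lambda).\tag{5}$$

Consider disjoint intervals $I_1<\dots<I_r$ in $[1,N]$, with gaps $g_i\ge0$. Let $\mathcal G$ be the event that every such family satisfies
$$\sum_iS(I_i)\le\log N+\sum_{i\le r}\log(C_\eta|I_i|^2)+(1+\eta)\sum_{i<r}\log(1+g_i).\tag{6}$$
Since $\mathbb Ee^{\sum_i S(I_i)}=1$, Markov's inequality and a union bound give
$$\mathbb P(\mathcal G^c)\le\sum_{r\ge1}(\zeta(2)/C_\eta)^r\zeta(1+\eta)^{r-1}\le1/4$$
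for large $C_\eta$.

Call a lower excursion *big* if it is longer than $1/\varepsilon$. On $\mathcal G$, apply (6) to the big excursions of a path, and multiply the weight of the path by
$$\exp\{(1+\eta)\varepsilon(\text{right side}-\text{left side})\}\ge1 .$$
Taking expectations and factorizing at the big excursions gives
$$\mathbb E\Big[\sum_{n\le N}Z_n;\mathcal G\Big]\le N\sum_{r\ge0}H_1^rH_0^{r+1}.$$
Here, by (2) and Potter's bounds,
$$H_1=\sum_{n>1/\varepsilon}K(n)(C_\eta n^2)^{2\varepsilon}\big(E_Qe^{-\eta\varepsilon Y_1}\big)^n\le CL(1/\varepsilon).$$
The factor $H_0$ is the sum of $p(\pi)e^{h|D(\pi)|}(1+|\pi|)^b$ over paths from 0 with no big excursion and no excursion longer than $N$.

By Karamata's theorem, one step of such a path has total weight at most
$$\tfrac12+\tfrac12\sum_{n\le1/\varepsilon}K(n)e^{hn}\le1-\tfrac13\tilde L(1/\varepsilon).$$
If the excursion lengths are $n_1,\dots,n_m$, then $(1+|\pi|)^b\le(1+m)^b\big(e+\sum_in_i^b\mathbf 1_{n_i>e^{1/a}}\big)$. Since $\tilde L(1/\varepsilon)^{-b}\to1$, summing over $m$ gives
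$$H_0\le C\tilde L(1/\varepsilon)^{-1}+C\tilde L(1/\varepsilon)^{-2}\Sigma .$$
By (5), $L(1/\varepsilon)H_0\to0$. So for small $h$ we have $H_0H_1\le1/2$ and $H_0\le N$, and the expectation above is at most $2N^2$. Markov's inequality and Lemma 3 give $F\le C(\log N)/N$.

### Lower bound

Take $a=(1-\delta)h/q\le(1-3\delta/4)\varepsilon$ and $\eta=\delta/16$. Fix a large integer $A$. For small $h$ there is an integer $j\ge A$ such that $y:=j/\varepsilon\le\log\mathcal N(a)$ and
$$\Lambda e^{(1-\delta/2)j}\sum_{e^y<n\le e^{y+1/\varepsilon}}K(n)\ge1.\tag{7}$$
Indeed, otherwise (4) and the definition of $\mathcal N$ would give $1-o(1)\le\sum_{j\ge A}e^{1-\delta j/4}$.

For paths with $m(\pi)\le y$ and $|\pi|\le2y^2$, set
$$W(\pi)=p(\pi)e^{(1+\varepsilon)S(\pi)}\mathbf 1\{(1-4\eta)y\le S(\pi)\le(1-\eta)y\}.$$
Let $2g$ be the sum of $\mathbb EW(\pi)$ over such paths from 0. Apply Lemma 5 with $R=y$ and $n\mu\in[(1-3\eta)y,(1-2\eta)y]$, and use Chebyshev's inequality under $Q$. This gives
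$$g\ge c\,yu(y)e^{(1-4\eta)j}\ge c\,\Lambda j^{-1}e^{(1-\delta/4)j},\tag{8}$$
with $c$ independent of $A$. The first inequality also shows that $g\ge1/y$.

Take $N=\lfloor e^y\rfloor$ and $J=\lceil2e^{1/\varepsilon}\rceil\le3e^{y/A}$. For large $A$, (7) and (8) give the first hypothesis of Lemma 4.

Let $V\le V_N$ be the sum of $W(\pi)$ over paths starting in $[0,N)$, so that $\mathbb EV=2gN$. The paths that overlap a given one have total $p$-weight at most $Cy^3$. Hence
$$\operatorname{Var}V\le Cy^3e^{(1+\varepsilon)(1-\eta)y}\,\mathbb EV .$$
It follows that $\mathbb P(V_N<gN)\le e^{-\eta y/2}$. This gives the second hypothesis if $A>4/\eta$. Thus $F\ge e^{-(1+\eta)y}\ge\mathcal N(a)^{-1-\delta}$. ∎

## 4. A Derrida–Retaux model on words

A *word* is a real sequence $\xi=(x_1,t_1,x_2,\dots,t_{k-1},x_k)$ with $k\ge1$. We call the $x_i$ *scores* and the $t_i$ *jumps*. The *rarity* of $\xi$ is
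$$\rho(\xi)=\max_{r\ge1,\ i_1<\dots<i_r}\Big\{\sum_{j\le r}x_{i_j}-\sum_{j<r}\max(t_{i_j},\dots,t_{i_{j+1}-1})\Big\}.$$
Applying an increasing affine map to all letters applies the same map to $\rho$.

Suppose $\xi$ consists of words $\xi_1,\dots,\xi_k$ whose jumps are at most $t$, joined by jumps in $[t,t']$. In the maximum above, each passage from one $\xi_i$ to another costs between $t$ and $t'$. Therefore
$$\sum_i(\rho(\xi_i)-t')_+\le(\rho(\xi)-t')_+,\qquad(\rho(\xi)-t)_+\le\sum_i(\rho(\xi_i)-t)_+ .\tag{9}$$

Given a measure $\nu$ for scores and a measure $\alpha$ for jumps, give words the product measure, summed over $k$. For $t\le x\le0$, let $M_t(x)$ be the mass of the words with all jumps at most $t$ and with $\rho\le x$. For $r,w>0$, write $M_t\preceq(r,w)$ if
$$M_t(x)\le\frac rw\,e^{(x-t)/w}\quad\text{for all }x\in[t,0].$$
Write $M_t\succeq(r,w)$ for the reverse inequality.

**Lemma 6.** *Let $t<t'\le0$, $d=t'-t$ and $a=\alpha((t,t'])$.*

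1. *If $M_t\preceq(r,w)$, $r'=re^{d/w}$ and $w'=w-ar'>0$, then $M_{t'}\preceq(r',w')$.*
2. *If $M_t\succeq(r,w)$ and $w'=w-ar>0$, then $M_{t'}\succeq(re^{d/w'},w')$.*

*Proof.* Let $\mathsf e_{r,w}$ be the measure on $[0,\infty)$ with distribution function $(r/w)e^{y/w}$. Its Laplace transform at large $\theta$ is $r/(w-1/\theta)$. Hence
$$\sum_{k\ge1}a^{k-1}\mathsf e_{r,w}^{*k}=\mathsf e_{r,w-ar}\qquad\text{if }ar<w.$$
Inequalities between distribution functions on an interval $[0,y_0]$ are preserved by convolution. Cut each word at its jumps in $(t,t']$. The first inequality in (9) gives part 1, and the second gives part 2. ∎

For $\alpha(dt)=ze^{-\gamma t}dt$, both updates are first-order schemes for the system
$$\dot r=r/w,\qquad\dot w=-ze^{-\gamma t}r.\tag{10}$$
As the mesh tends to 0, they converge to its solution on any compact interval where $w>0$.

**Lemma 7.** *Let $\delta\ge0$, and start (10) at time $-T$ from $(r,w)=((1+\delta)e^{-T},1)$. Then $w$ decreases to 0 at a time $t^*$, and*
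$$\lim_{T\to\infty}t^*=\frac1{1-\gamma}\log\frac{z_\gamma}{(1+\delta)z}.$$

*Proof.* Put $R=ze^{-\gamma t}r$, with initial value $R_0=(1+\delta)ze^{-(1-\gamma)T}$. Then $\dot w=-R$ and $dR/dw=\gamma-1/w$. So $R=R_0+\varphi(w)$, where $\varphi(w)=-\log w-\gamma(1-w)$, and
$$t^*+T=\int_0^1\frac{dw}{R_0+\varphi(w)}.$$
Let $\varphi_0(w)=(1-\gamma)(1-w)\le\varphi(w)$. The function $1/\varphi_0-1/\varphi$ is bounded. By dominated convergence, as $T\to\infty$ the integral equals
$$\int_0^1\frac{dw}{R_0+\varphi_0}+\int_0^1\Big(\frac1\varphi-\frac1{\varphi_0}\Big)dw+o(1)=\frac{\log(z_\gamma/R_0)}{1-\gamma}+o(1).\qquad∎$$

**Corollary 8.** *If $\nu(dx)=e^xdx$ and $\alpha(dt)=ze^{-\gamma t}dt$ with $z>z_\gamma$, then $M_0(0)=\infty$.*

*Proof.* Take $\delta=0$ and $T$ so large that $t^*<0$. One-letter words give $M_{-T}\succeq(e^{-T},1)$. Apply Lemma 6(2) repeatedly and let the mesh tend to 0. This gives $M_0(0)\ge M_t(t)\ge r(t)/w(t)$ for every $t<t^*$. Let $t\uparrow t^*$. ∎

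## 5. From paths to words

From now on assume (A), (B) or (C). Let $s_h$ be the expression for $\log(1/F)$ in Theorem 1, without the $o(1)$. In the three cases, $u(s)L(e^s)$ is asymptotic as $s\to\infty$ to
$$\frac{(\upsilon-1)^2(\log\log s)^{\upsilon-2}}{s^2(\log s)^{\upsilon+1}},\qquad\frac{(\upsilon-1)^2(\log s)^{\upsilon-2}}{s^{\upsilon+1}},\qquad\frac{\gamma^2e^{(\log s)^\gamma-s^\gamma}}{s(\log s)^{2-2\gamma}},$$
respectively. Substitution gives, locally uniformly in $\theta\in\mathbb R$,
$$\Phi_h(s_h+\theta/\varepsilon)\to z_\gamma e^{(1-\gamma)\theta}.\tag{11}$$
In case (C), use that $\varepsilon s-s^\gamma=(1-\gamma)t+o(1)$ when $s=s_0+t/\varepsilon$ and $t=O(\log s_0)$.

Fix $\theta\ne0$, and put $s=s_h+\theta/\varepsilon$ and $z=z_\gamma e^{(1-\gamma)\theta}$. By (11), Theorem 1 follows from the next statement.

**Proposition 9.** *If $z<z_\gamma$, then $F\le e^{-s+o(1/\varepsilon)}$. If $z>z_\gamma$, then $F\ge e^{-s-o(1/\varepsilon)}$.*

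### Scales

Define
$$\sigma=\varepsilon s,\quad\ell=\varepsilon^{-1/2},\quad m_1=\varepsilon^{-1/4},\quad B=\frac{2u(s)e^\sigma}{\varepsilon},\quad\kappa=1-\frac1\sigma\log\frac{\sigma^2\tilde L(s)}{L(s)}.$$
The formulas for $s_h$ give
$$\sigma\to\infty,\qquad s\le\varepsilon^{-C},\qquad\tilde L(s)=\varepsilon^{o(1)},\qquad\frac{\sigma^2\tilde L(e^\ell)}{\tilde L(s)}\to0,\qquad\frac{L(e^{s+t/\varepsilon})}{L(e^s)}\to e^{-\gamma t},\tag{12}$$
the last limit holding locally uniformly in $t$. Also $\kappa\to\upsilon/(\upsilon+1)$ in case (A), and $\kappa\to1$ otherwise. In all cases $\lim\kappa>1/2$, and $\kappa\le1$ for small $h$. By definition,
$$Be^{-\kappa\sigma}=2\sigma/\tilde L(s).\tag{13}$$

### Clusters

Call an excursion *long* if its length exceeds $e^\ell$. A *cluster* is a possibly empty path with no long excursion. The score of a cluster $\chi$ is
$$x(\chi)=S(\chi)-3\ell(m(\chi)+1).$$
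Every path $\pi$ splits uniquely into clusters separated by long excursions. Let $\xi(\pi)$ be the word formed by the scores of these clusters and the logarithms of the lengths of the long excursions.

Summing over clusters that start at 0, define two measures on $\mathbb R$:
$$U^+=\sum_\chi p(\chi)e^{4\sqrt\varepsilon(m(\chi)+1)}Q(x(\chi)\in\cdot),\qquad U^-=\sum_{\chi:\,m(\chi)\le m_1}p(\chi)Q(x(\chi)\in\cdot).$$

**Lemma 10.**

1. $U^+((-\infty,s])\le C/\tilde L(s)$.
2. $U^+([x-1/\varepsilon,x])\le C(s/x)^2u(s)/\varepsilon$ *for* $2/\varepsilon\le x\le s$.
3. $U^\pm([s+a/\varepsilon,s+b/\varepsilon])\sim2(b-a)u(s)/\varepsilon$ *for fixed* $a<b\le0$.

*Proof.* By (2),
$$\tfrac12+\tfrac12\sum_nK(n)E_Qe^{-S_n/s}\le1-c\tilde L(s).$$
Use $\mathbf 1_{x\le s}\le e^{1-x/s}$ and (12). The clusters with $m$ excursions then contribute at most
$$e^{1+7\sqrt\varepsilon(m+1)}(1-c\tilde L(s))^m\le Ce^{-c'\tilde L(s)m}$$
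to $U^+((-\infty,s])$. This proves part 1. It also shows that the clusters with $m>m_1$ contribute less than any power of $\varepsilon$. For the other clusters, $e^{4\sqrt\varepsilon(m+1)}=1+o(1)$ and $x(\chi)=S(\chi)+o(1/\varepsilon)$.

Next, uniformly in $y\ge0$ and small $h$,
$$\sum_{n\ge0}Q(S_n\le y)=y/\mu+O(1).$$
Indeed, the mean first passage time above $y$ is $y/\mu+O(1)$, by Wald's identity and Lorden's inequality. Later visits to $(-\infty,y]$ contribute at most $\sum_nQ(S_n\le0)\le C$.

Let $I\subset[x/2,2x]$ be an interval of length of order $1/\varepsilon$. For fixed $\delta>0$, Chernoff bounds show that the indices with $\operatorname{dist}(n\mu,I)>\delta x$ contribute $O(e^{-cx})$ to $\sum_nQ(S_n\in I)$. Since $u_n\sim u(n)$ and $u(x/\mu)\sim\mu u(x)$, we obtain
$$\sum_nu_nQ(S_n\in I)\le Cu(x)|I|.$$
This sum is asymptotic to $u(x)|I|$ if both endpoints of $I$ are asymptotic to $x$. Together with Lemma 5 and Potter's bound $u(x)\le C(s/x)^2u(s)$, this proves part 2 and the upper bounds in part 3.

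Finally, for $n$ of order $s$ we have $n\le e^\ell$. By Lemma 5 and (12), a path drawn from $P_n$ is then a cluster with $m\le m_1$ with probability $1-o(1)$. This gives the lower bounds in part 3. ∎

### Rescaling

Let $\nu^\pm$ be the image of $B^{-1}e^{\varepsilon x}U^\pm(dx)$ under $x\mapsto\varepsilon(x-s)$, and let
$$\alpha_h=\frac B2\sum_{e^\ell<n\le e^s}K(n)\,\delta_{\varepsilon(\log n-s)} .$$
The measure $\alpha_h$ is supported in $(-\sigma,0]$. By Lemma 10(3), (11) and (12), we have weak convergence on every bounded interval of $(-\infty,0]$:
$$\nu^\pm\to e^xdx,\qquad\alpha_h\to ze^{-\gamma t}dt.\tag{14}$$
The next lemma controls the scales far below $s$.

**Lemma 11.** *There is $C_1$ such that $\nu^+((-\infty,x])\le\psi(x):=C_1e^{\kappa x}$ for all $x\in[-\sigma,0]$. Moreover, $I_T:=\int_{t\le-T}(1+|t|)\psi(t)\,\alpha_h(dt)$ satisfies*
$$\lim_{T\to\infty}\limsup_{h\downarrow0}e^{(1-\kappa)T}I_T=0.$$

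*Proof.* Lemma 10(1) and (13) give $\nu^+((-\infty,2-\sigma])\le Ce^{-\kappa\sigma}$. For $x\in[2-\sigma,0]$, Lemma 10(2) gives
$$\nu^+([x-1,x])\le Ce^x\Big(\frac\sigma{\sigma+x}\Big)^2\le C'e^{\kappa x}.$$
The last inequality holds because the ratio of its two sides is log-convex in $x$ and bounded at both endpoints. Summing over unit intervals proves the first claim.

For the second claim, write $y=s+t/\varepsilon$ for the logarithm of the excursion length.

*Cases (A) and (B).* By (12) and (13), the range $t\le1-\sigma$ contributes at most $C\sigma^2\tilde L(e^\ell)/\tilde L(s)=o(1)$ to $I_T$. For $t\ge1-\sigma$, regular variation of $y\mapsto L(e^y)$ gives
$$L(e^y)/L(e^s)\le C(s/y)^{\upsilon+1}\le C(1+|t|)^{\upsilon+1}.$$
Hence $I_T\le CT^{\upsilon+2}e^{-\kappa T}+o(1)$. This suffices because $\lim\kappa>1/2$.

*Case (C).* Here $\varepsilon\sim s^{\gamma-1}$. For $\ell\le y\le s/2$ we have $\varepsilon y\le(1-c)y^\gamma$. By (13), this range contributes at most $\varepsilon^{-C}\int_{\ell-1}^\infty e^{-cy^\gamma}dy=o(1)$. For $s/2\le y\le s$, concavity gives
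$$s^\gamma-y^\gamma\le2(1-2^{-\gamma})s^{\gamma-1}(s-y)\le\gamma'|t|$$
for some $\gamma'<1$. Hence $I_T\le CTe^{-(\kappa-\gamma')T}+o(1)$. This suffices because $\kappa\to1$. ∎

## 6. The upper bound in Proposition 9

Assume $z<z_\gamma$, and let $M$ be built from $\nu^+$ and $\alpha_h$.

### Step 1: $M_0(0)$ stays bounded

We claim that if $I_T\le1/4$, then
$$M_t(x)\le\nu^+((-\infty,x])+4I_T\psi(x)\le2\psi(x)\qquad(-\sigma\le t\le-T,\ t\le x\le0).\tag{15}$$
We prove this for words with at most $k$ scores, by induction on $k$. The case $k=1$ is Lemma 11.

Split a longer word at its leftmost maximal jump $t_1$, into pieces $\xi_1$ and $\xi_2$. By (9), $\rho\le x$ implies $\sum_i(\rho(\xi_i)-t_1)_+\le x-t_1$. By induction, each summand has distribution function at most $2\psi(t_1)e^{\kappa y}$ for $y\in[0,-t_1]$. The mass of such pairs is therefore at most
$$4\psi(t_1)^2\big(1+\kappa(x-t_1)\big)e^{\kappa(x-t_1)}\le4\psi(x)\psi(t_1)(1+|t_1|).$$
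Integrating against $\alpha_h(dt_1)$ proves (15).

Choose $\delta>0$ with $(1+\delta)z<z_\gamma$. By (14) and Lemma 11, $\nu^+((-\infty,x])\to e^x$ uniformly on compact subsets of $(-\infty,0]$. On $[-T,0]$ we have $\psi(x)\le C_1e^{(1-\kappa)T}e^x$. So for $T$ large and then $h$ small, (15) and Lemma 11 give
$$M_{-T}\preceq((1+\delta)e^{-T},1).$$

By Lemma 7, we may also assume that the solution of (10) with this initial value has $w>0$ on $[-T,0]$. Fix a partition of $[-T,0]$ so fine that the scheme of Lemma 6(1), driven by $ze^{-\gamma t}dt$, keeps $w>0$. It has finitely many steps, so by (14) the scheme driven by $\alpha_h$ converges to it. Hence $M_0(0)\le C$ for small $h$.

### Step 2: a good event

Let $N=\lfloor e^s\rfloor$. Let $\mathcal G$ be the event that both of the following hold.

**(G1)** Every interval $I\subset[1,N]$ with $|I|>e^\ell$ satisfies $e^{(1+\varepsilon)S(I)}\le\varepsilon$.

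**(G2)** Every sequence of clusters $\chi_1,\dots,\chi_r$, placed in order in $[0,N]$ with gaps $g_i\ge1$, satisfies
$$\sum_{i\le r}\big[S(\chi_i)-2\ell(m(\chi_i)+1)\big]\le s+\sum_{i<r}\log g_i.\tag{16}$$

Since $\mathbb Ee^{Y_1/2}\le e^{-c}$, (G1) fails with probability at most $N^2\varepsilon^{-1/2}\exp(-ce^\ell)\to0$. There are at most $(2e^\ell)^m$ clusters with $m$ excursions and a given start. By Markov's inequality, (G2) therefore fails with probability at most
$$(N+1)e^{-s}\sum_{r\ge1}(1+s)^{r-1}(2e^{-2\ell})^r\to0.$$

### Step 3: the truncated first moment

Call a path *tame* if its long excursions are upper and of length at most $N$, and (16) holds for every sequence of clusters that are sub-paths of it, with gaps at least 1. Set
$$A_m=\sum_{\pi\text{ from }0,\ m(\pi)=m}p(\pi)\,\mathbb E\big[e^{(1+\varepsilon)S(\pi)};\ \pi\text{ tame}\big].$$
Tameness depends only on the charges along the path and passes to sub-paths. Hence $A_{m+m'}\le A_mA_{m'}$.

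By (G1), a long lower excursion weighs at most $\varepsilon$ times the upper excursion with the same endpoints. Together with (G2), this gives
$$\mathbb E\Big[\sum_{n\le N}Z_n;\mathcal G\Big]\le\sum_{m\ge0}e^{\varepsilon m}A_m.\tag{17}$$

Let $m_0=\lceil s^2\rceil\le e^\ell$, and consider a tame path $\pi$ with at most $m_0$ excursions. The gap between two clusters in its decomposition is at most $e^\ell$ times the longest excursion between them. So (16) implies $\rho(\xi(\pi))\le s$. Also, with the product taken over these clusters,
$$e^{2\varepsilon m(\pi)+\varepsilon S(\pi)}\le\prod_\chi e^{\varepsilon x(\chi)+4\sqrt\varepsilon(m(\chi)+1)}.$$
Use the factor $e^{S(\pi)}$ to pass to $Q$, under which the scores are independent. By Step 1,
$$\sum_{m\le m_0}e^{2\varepsilon m}A_m\le B\,M_0(0)\le e^s .$$
In particular, $e^{\varepsilon m_0}A_{m_0}\le e^{s-\sigma s}\le1/2$. By submultiplicativity, the right side of (17) is at most $2e^s$.

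Markov's inequality and Lemma 3 now give $F\le Cse^{-s}=e^{-s+o(1/\varepsilon)}$. ∎

## 7. The lower bound in Proposition 9

Assume $z>z_\gamma$. Fix $\delta\in(0,1)$, and choose $A\ge1$ such that
$$Az\int_{2\delta}^{3\delta}e^{-\gamma t}dt>A_0 .\tag{18}$$

### First moment

For the limit measures in (14), the set $\{\rho=0\}$ is null. By Corollary 8 and monotone convergence, there are $k_0$ and $T$ such that the following set of words has mass greater than $A$: at most $k_0$ scores, all letters in $(-T,0)$, and $\rho<0$. This set is open. By (14), it also has mass at least $A$ for $(\nu^-,\alpha_h)$ when $h$ is small.

Let $\mathcal P$ be the set of paths made of at most $k_0$ clusters, each with at most $m_1$ excursions, separated by upper excursions with lengths in $(e^{s-T/\varepsilon},e^s)$. For $\pi\in\mathcal P$, put
$$W(\pi)=p(\pi)e^{(1+\varepsilon)S(\pi)}\mathbf 1\{\rho(\xi(\pi))\le s\}.$$
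Let $N=\lceil e^{s+2\delta/\varepsilon}\rceil$, and let $V$ be the sum of $W(\pi)$ over $\pi\in\mathcal P$ starting in $[0,N)$. These paths have length at most $2k_0e^s<N$, so $V\le V_N$. Since $S(\pi)$ is at least the sum of the scores,
$$\mathbb EV\ge NAB.\tag{19}$$

### Second moment

The variables $W(\pi)$ and $W(\pi')$ are independent unless $D(\pi)\cap D(\pi')\ne\emptyset$. Fix $\pi$, and let $\pi'$ be a path with $D(\pi)\cap D(\pi')\ne\emptyset$ and clusters $\chi_1,\dots,\chi_k$. Set
$$I=\{i:D(\chi_i)\cap D(\pi)\ne\emptyset\}.$$
Between each two consecutive elements of $I$, mark the first longest excursion of $\pi'$. Let $n_1,\dots,n_{|I|-1}$ be the marked lengths.

If $\rho(\xi(\pi'))\le s$, then $S(\chi_i)\le s+o(1/\varepsilon)$ for every $i$, and
$$\sum_{i\in I}S(\chi_i)\le s+\sum_j\log n_j+o(1/\varepsilon).$$
Therefore
$$W(\pi')\le e^{s+k\sigma+o(1/\varepsilon)}\,p(\pi')\prod_jn_j\cdot\exp\sum_{i\notin I}S(\chi_i).\tag{20}$$
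The last factor has mean 1 and is independent of $W(\pi)$.

We now sum $p(\pi')\prod_jn_j$ over $\pi'$. There are boundedly many choices for $k$, for $I$ and for the indices of the marked excursions. For each choice:

- The cluster shapes have total $p$-weight at most $(m_1+1)^k$.
- Each unmarked long excursion has total weight at most $CL(e^s)/\varepsilon$, by (12).
- Each marked excursion contributes $n_jK(n_j)\le CL(e^s)$.
- Given the shapes and the unmarked lengths, $\pi'$ is determined by the starting points of the clusters in $I$. Each of these clusters meets $D(\pi)$, so it has at most $|D(\pi)|\,m_1e^\ell=e^{o(1/\varepsilon)}$ possible starting points.

For each $k$, the sum is thus at most $e^{o(1/\varepsilon)}L(e^s)^{k-1}$. By (11) and (12), both $e^\sigma L(e^s)$ and $e^\sigma/B$ are at most $\varepsilon^{-C}$. So (20) gives
$$\operatorname{Var}V\le e^{s+o(1/\varepsilon)}B\;\mathbb EV.$$
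By (19) and Chebyshev's inequality,
$$\mathbb P(V_N<NAB/2)\le e^{-2\delta/\varepsilon+o(1/\varepsilon)}.\tag{21}$$

### Conclusion

Apply Lemma 4 with $g=AB/2$ and $J=\lceil e^{\delta/\varepsilon}\rceil$. Its second hypothesis follows from (21), because $R\le\varepsilon^{-C}$. Its first follows from (18), because by (11) and (12),
$$g\sum_{N<n\le JN}K(n)\to Az\int_{2\delta}^{3\delta}e^{-\gamma t}dt .$$
Hence $F\ge e^{-s-4\delta/\varepsilon}$ for small $h$. Since $\delta$ is arbitrary, this proves Proposition 9, and with it Theorem 1. ∎
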